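\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\lda}{\lambda}
\newcommand{\1}{{\bf 1}}
\newcommand{\qi}{{\bf i}}
\newcommand{\qj}{{\bf j}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\def\ZZ{{\mathbb Z}}
\def\cB{{\cal B}}
\def\cM{{\cal M}}
\def\cQ{{\cal Q}}
\def\cT{{\cal T}}
\def\fa{{\mathfrak a}}
\def\tphi{{\widetilde{\phi}}}
\def\tPi{{\widetilde{\Pi}}}
\def\tO{{\widetilde{\Omega}}}

\begin{document}

\begin{center}
{\LARGE\sffamily Liouville integrability of the sine-Gordon defect\\[2mm] from the defect conditions alone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
Caudrelier showed that the B\"acklund defect of the sine-Gordon model is a canonical transformation for the equal-space Poisson bracket, and that the model with this defect is Liouville integrable. We give a short, self-contained proof. Varying the defect parameter leaves the integrals of motion unchanged, and the Hamiltonian of this variation is their own generating function. They are therefore in involution. The argument needs no $r$-matrix, no zero curvature condition and no limit of distributions. The Poisson algebra of the monodromy matrix, on which the original proof rests, is recovered afterwards from the same identities.
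\end{abstract}

\section{Introduction}

A point defect usually destroys the integrability of a field theory. Bowcock, Corrigan and Zambon \cite{BCZ} found an exception in the sine-Gordon model, in which the fields on the two sides are joined by a B\"acklund transformation frozen at one point. Its conserved quantities were constructed in \cite{VC}, and its Hamiltonian structure was studied with the equal-time bracket in \cite{HK,AD}. Following his work with Kundu on the nonlinear Schr\"odinger equation \cite{CK}, Caudrelier \cite{C} used instead the equal-space bracket $\{~,~\}_T$, for which $x$ is the evolution variable. His theorem has two parts.
\begin{itemize}
\item The defect is a canonical transformation generated by the defect Lagrangian, and it changes each integral of motion $J_n$, $n\in\ZZ$, by a constant (Proposition \ref{P1} below).
\item The $J_n$ are conserved and in involution, so the model with defect is Liouville integrable (Proposition \ref{P2}).
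\end{itemize}
In \cite{C}, conservation comes from the zero curvature condition, a comparison of the space and time Jost solutions, and matrix Riccati equations. Involution comes from the $r$-matrix algebra of the time Lax matrix and an infinite volume limit taken from \cite{FT}. Later work on this bracket \cite{AC,CS} is also organised around the $r$-matrix.

The aim of this paper is to show that the defect conditions already contain the whole proof. Keep the fields on one side fixed and vary the defect parameter $\sigma$. Since the defect has a generating functional $S_T$, the fields on the other side move along the Hamiltonian vector field of $-\partial_\sigma S_T$. Since the defect preserves the generating function $\fa(\lda)$ of the $J_n$, this motion does not change $\fa(\lda)$. Finally, $\frac{\sigma}{2}\partial_\sigma S_T$ equals $\ln\fa(-i\sigma)$ up to a constant. Hence
\[
\{\fa(\lda),\fa(-i\sigma)\}_T=0\,.
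\]
Conservation follows because the Hamiltonian is $J_1+J_{-1}$.

The ingredients have a long history. B\"acklund transformations were related to Riccati equations and conservation laws in \cite{WSK}, and treated as canonical transformations in \cite{KW}. Steudel \cite{St} obtained conservation laws by an infinitesimal change of the B\"acklund parameter. The relation between $\partial_\sigma S_T$ and $\fa$ is an instance of the spectrality property of Kuznetsov and Sklyanin \cite{KS}, and we prove it by their eigenvector method. The parameter is viewed as a Hamiltonian time in \cite{Z}; see also \cite{Su}. In \cite{KS} involution is a hypothesis, and in \cite{Sk} canonicity is deduced from the $r$-matrix. Our contribution is to run these arguments in the opposite direction.

Section \ref{setting} fixes the setting. The theorem is proved in Sections \ref{identities}--\ref{liouville}, with one contraction argument left to the Appendix. Section \ref{algebra}, which is not needed for integrability, derives the Poisson algebra of the monodromy matrix. Section \ref{conclusions} contains our conclusions.

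\section{Equal-space structure of the sine-Gordon model}\label{setting}

\subsection{Poisson bracket and Hamiltonian}

Rescaling $\phi$, $x$ and $t$ in $\phi_{tt}-\phi_{xx}+\frac{m^2}{\beta}\sin\beta\phi=0$ only multiplies the bracket by a constant, so we take $m=\beta=2$. As in \cite{C}, a point of the phase space is a pair of real functions $(\phi,\Pi)$ of $t$ such that $\phi_t$ and $\Pi$ are Schwartz functions and
\[
\lim_{t\to\pm\infty}\phi=\pi\cQ_\pm\,,\qquad \cQ_\pm\in\ZZ\,.
\]
Variations $\delta\phi,\delta\Pi$ are Schwartz functions, so the $\cQ_\pm$ count as constants. The bracket and the Hamiltonian are
\[
\{F,H\}_T=\int\Big(\frac{\delta F}{\delta\phi}\frac{\delta H}{\delta\Pi}-\frac{\delta F}{\delta\Pi}\frac{\delta H}{\delta\phi}\Big)dt\,,\qquad
H_T=\int\Big(1-\cos2\phi-\frac{\Pi^2+\phi_t^2}{2}\Big)dt\,.
\]
Hamilton's equations read $\phi_x=-\Pi$, $\Pi_x=-\phi_{tt}-2\sin2\phi$, which is the sine-Gordon equation. Solutions are understood as $C^1$ curves in the phase space, parametrised by $x$. We call $(\dot\phi,\dot\Pi)$ the Hamiltonian vector of a functional $H$ if
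\[
\delta H=\int(\dot\phi\,\delta\Pi-\dot\Pi\,\delta\phi)\,dt\,.
\]
Then $\{F,H\}_T$ is the derivative of $F$ along this vector.

\subsection{Monodromy matrix and integrals of motion}

Put $\qi=i\sigma_3$ and $\qj=-i\sigma_2$, where the $\sigma_a$ are the Pauli matrices, so that $\qi^2=\qj^2=-\1$ and $\qi\qj=-\qj\qi$. The time Lax matrix of \cite{C} is
\[
V(\lda)=\tfrac12\,\Pi\,\qi+\tfrac12\big(\lda e^{\phi\qi}+\lda^{-1}e^{-\phi\qi}\big)\qj\,.
\]
Let
\[
k=\tfrac12(\lda+\lda^{-1})\,,\qquad \Omega=e^{\phi\qi/2}\,,\qquad N=\tfrac{1}{\sqrt2}(\1+i\sigma_1)\,,\qquad G=\Omega N\,.
\]
Since $N^{-1}\qj N=-i\sigma_3$, we have $G^{-1}VG-G^{-1}G_t=-ik\sigma_3+W$ with $W$ of Schwartz class. For $\lda$ in $D=\{\lda\neq0:\operatorname{Im}k\ge0\}$, the Volterra equation
\[
u^-(t)=e_1+\int_{-\infty}^t\operatorname{diag}\big(1,e^{2ik(t-s)}\big)W(s)u^-(s)\,ds\,,\qquad e_1=(1,0)^{\sf T}\,,
\]
is solved by iteration and has a unique bounded solution. It gives the Jost solution $\psi^-=e^{-ikt}Gu^-$ of $\psi_t=V\psi$. Likewise, $\psi_t=-\psi V$ has a row solution $\psi^+=e^{ikt}u^+G^{-1}$, with $u^+$ bounded and $u^+\to e_1^{\sf T}$ as $t\to+\infty$. Define
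\[
\fa(\lda)=\psi^+\psi^-=u^-_1(+\infty)=u^+_1(-\infty)\,.
\]
If $\psi'$ is the Jost solution for perturbed fields, then $(\psi^+\psi')_t=\psi^+(V'-V)\psi'$. Integrating gives
\begin{equation}\label{var}
\delta\fa(\lda)=\int\psi^+\,\delta V\,\psi^-\,dt\,.
\end{equation}
In particular, the variational derivatives of $\fa(\lda)$ are bounded functions of $t$.

For real $\lda$, there are matrix solutions $\Psi_\pm\sim Ge^{-ikt\sigma_3}$ as $t\to\pm\infty$. The monodromy matrix is $\cT=\Psi_+^{-1}\Psi_-$. Its $(1,1)$ entry is $\fa$, and $\delta\cT=\int\Psi_+^{-1}\delta V\,\Psi_-\,dt$.

The integrals of motion are the coefficients in
\begin{equation}\label{defJ}
\ln\fa(\lda)\sim i\sum_{n\ge0}J_{-n}\lda^n\quad(\lda\to0)\,,\qquad
\ln\fa(\lda)\sim i\sum_{n\ge1}J_n\lda^{-n}\quad(\lda\to\infty)\,,
\end{equation}
where we take $\lda$ on the imaginary axis in $D$. These expansions are established in Section \ref{spectrality}. It is enough to treat the first one. Indeed, $V$ is unchanged by $(\lda,\phi)\mapsto(\lda^{-1},-\phi)$, so
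\begin{equation}\label{refl}
\fa(\lda^{-1};-\phi,\Pi)=(-1)^{\cQ_+-\cQ_-}\,\fa(\lda;\phi,\Pi)\,.
\end{equation}
Note that the reflection $\phi\mapsto-\phi$ only changes the sign of the bracket.

\section{The model with a defect: proof of integrability}

\subsection{Defect conditions and defect matrix}\label{identities}

The fields are $(\tphi,\tPi)$ for $x\le0$ and $(\phi,\Pi)$ for $x\ge0$. A tilde marks any object built from the former. For a real parameter $\sigma\neq0$, let
\[
\cB=\sigma\cos(\tphi+\phi)+\sigma^{-1}\cos(\tphi-\phi)\,.
\]
With subscripts denoting partial derivatives, the defect conditions of \cite{BCZ} at $x=0$ are
\begin{equation}\label{defect}
\Pi=-\tphi_t-\cB_\phi\,,\qquad \tPi=-\phi_t+\cB_{\tphi}\,.
\end{equation}
We need two algebraic facts about them. Both remain true for complex fields and complex $\sigma$.

First, put $\xi=\frac12(\phi-\tphi)$ and $\eta=\frac12(\phi+\tphi)$, and consider the defect matrix of \cite{C},
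\[
L=\tO^{-1}\Big(\1+\frac{\sigma}{\lda}\qj\Big)\Omega=e^{\xi\qi}+\frac{\sigma}{\lda}e^{-\eta\qi}\qj\,,\qquad \det L=1+\frac{\sigma^2}{\lda^2}\,.
\]
Multiply out $VL-L\widetilde V$ using $\qj e^{\theta\qi}=e^{-\theta\qi}\qj$. The terms in $\lda$ and $\lda^{-2}$ cancel, and
\begin{align}
2(VL-L\widetilde V-L_t)={}&\big(\Pi-\tPi-2\xi_t-2\sigma\sin2\eta\big)\,\qi e^{\xi\qi}\nonumber\\
&+\frac{\sigma}{\lda}\big(\Pi+\tPi+2\eta_t-2\sigma^{-1}\sin2\xi\big)\,\qi e^{-\eta\qi}\qj\,.\label{inter}
\end{align}
The two parentheses are the difference and the sum of the conditions \eqref{defect}. So \eqref{defect} gives $L_t=VL-L\widetilde V$.

Second, at $\lda=-i\sigma$ the image of $L$ is spanned by
\begin{equation}\label{eig}
\psi=e^{y}\,\tO^{-1}\binom{1}{i}\,,
\end{equation}
where $y$ is any scalar function. The two components of $\psi_t=V(-i\sigma)\psi$ are
\[
2y_t\mp i\tphi_t=\pm i\Pi-\sigma e^{\pm i(\tphi+\phi)}+\sigma^{-1}e^{\pm i(\tphi-\phi)}\,.
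\]
Taking their difference and their sum, we find
\begin{equation}\label{eigeq}
\psi_t=V(-i\sigma)\psi\quad\Longleftrightarrow\quad \Pi=-\tphi_t-\cB_\phi\ \text{ and }\ 2y_t=\cB_{\phi\tphi}\,.
\end{equation}
Observe also that $\cB_{\phi\tphi}=-\sigma\cB_\sigma$.

\subsection{Integrals of motion from the defect potential}\label{spectrality}

To any point $(\phi,\Pi)$ of the phase space we attach an \textit{auxiliary} defect. Its parameter $\sigma>0$ is small, and is unrelated to that of the physical defect. With $\tphi=\phi+w$, the first condition in \eqref{defect} becomes
\begin{equation}\label{eqw}
(1+\sigma\partial_t)w=w-\sin w+\sigma^2\sin(2\phi+w)-\sigma(\Pi+\phi_t)\,,
\end{equation}
and the second one defines $\tPi$. Let $X$ be the space of continuous integrable functions vanishing at infinity, with norm $\|\cdot\|_1+\|\cdot\|_\infty$. By the contraction principle (see the Appendix), \eqref{eqw} has a solution $w\in X$ which is differentiable with respect to the fields. It has an asymptotic expansion in $X$,
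\[
w\sim-\sigma(\Pi+\phi_t)+\sigma^2w_2+\cdots\,,
\]
whose coefficients are Schwartz functions, local in the fields.

Take $\lda=-i\sigma$ and $2y_t=\cB_{\phi\tphi}$. Then \eqref{eig} solves $\psi_t=V\psi$, the function $y_t+ik$ is integrable, and
\[
e^{-y}G^{-1}\psi\to\sqrt2\,(-1)^{\cQ_\pm}e_1\qquad(t\to\pm\infty)\,.
\]
So $\psi$ is a multiple of $\psi^-$, and comparing the two ends gives
\begin{equation}\label{spec}
\fa(-i\sigma)=(-1)^{\cQ_+-\cQ_-}e^{h}\,,\qquad h=\int(y_t+ik)\,dt=\frac12\int\big(\sigma-\sigma^{-1}-\sigma\cB_\sigma\big)\,dt\,.
\end{equation}
Explicitly,
\[
h=\frac12\int\Big[\sigma\big(1-\cos(2\phi+w)\big)-\sigma^{-1}(1-\cos w)\Big]dt\,.
\]
Inserting the expansion of $w$ and using \eqref{refl} proves \eqref{defJ}, with local coefficients. We have $J_0=-\pi(\cQ_+-\cQ_-)$, and $J_n(\phi,\Pi)=J_{-n}(-\phi,\Pi)$ for $n\neq0$. These are the integrals of \cite{C}, because the ratio $ie^{i(2\phi+w)}$ of the components of $\Omega^{-1}\psi$ expands into the formal solution of the time Riccati equation used there. At first order,
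\begin{equation}\label{ham}
J_{\mp1}=\frac12\int\Big[1-\cos2\phi-\tfrac12(\Pi\pm\phi_t)^2\Big]dt\,,\qquad\text{so}\qquad H_T=J_1+J_{-1}\,.
\end{equation}

\subsection{The defect as a canonical transformation}\label{canonical}

We return to the physical defect and put $\epsilon_\pm=(-1)^{\cQ_\pm+\widetilde\cQ_\pm}$. The integral of the defect Lagrangian is
\[
S_T=\int\Big(\tfrac12(\tphi\phi_t-\phi\tphi_t)-\cB\Big)dt\,,
\]
where the constant $\epsilon_\pm(\sigma+\sigma^{-1})$ is subtracted from $\cB$ on $\pm t>0$ for convergence. One integration by parts turns \eqref{defect} into
\begin{equation}\label{gen}
\Pi=\frac{\delta S_T}{\delta\phi}\,,\qquad\tPi=-\frac{\delta S_T}{\delta\tphi}\,.
\end{equation}
Thus $\int\Pi\,\delta\phi\,dt$ and $\int\tPi\,\delta\tphi\,dt$ differ by the exact form $\delta S_T$, and the two symplectic forms agree.

Next, as $t\to\pm\infty$,
\[
G^{-1}L\widetilde G=N^{-1}\Big(\1+\frac{\sigma}{\lda}e^{-(\phi+\tphi)\qi}\qj\Big)N\ \longrightarrow\ B_\pm=\1-\frac{i\sigma\epsilon_\pm}{\lda}\sigma_3\,.
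\]
By \eqref{inter}, $L$ maps solutions for $\widetilde V$ to solutions for $V$. Hence $L\widetilde\psi^-=(B_-)_{11}\psi^-$ for $\lda\in D$, and $L\widetilde\Psi_\pm=\Psi_\pm B_\pm$ for real $\lda$. It follows that
\begin{equation}\label{jump}
(\lda-i\sigma\epsilon_-)\,\fa(\lda)=(\lda-i\sigma\epsilon_+)\,\widetilde\fa(\lda)\,,\qquad \cT=B_+\widetilde\cT B_-^{-1}\,.
\end{equation}
Expanding the logarithm of the first relation completes the first part of the theorem.

\begin{proposition}\label{P1}
The conditions \eqref{defect} define a canonical transformation for $\{~,~\}_T$, with generating functional $S_T$. Across the defect, \eqref{jump} holds and $J_n=\widetilde J_n+E_n$ for all $n\in\ZZ$, with the constants
\[
E_0=-\pi(\cQ_+-\cQ_--\widetilde\cQ_++\widetilde\cQ_-)\,,\qquad E_n=\frac{i(i\sigma)^n}{|n|}\big(\epsilon_+^n-\epsilon_-^n\big)\quad(n\neq0)\,.
\]
\end{proposition}

\subsection{Liouville integrability: varying the defect parameter}\label{liouville}

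Let a dot denote a variation of $(\phi,\Pi,\sigma)$ which preserves \eqref{defect} to first order, with $(\tphi,\tPi)$ fixed. This means
\begin{equation}\label{lin}
\dot\phi_t=\cB_{\phi\tphi}\,\dot\phi+\cB_{\tphi\sigma}\,\dot\sigma\,,\qquad
\dot\Pi=-\cB_{\phi\phi}\,\dot\phi-\cB_{\phi\sigma}\,\dot\sigma\,.
\end{equation}
Such a variation has two properties. It is a gauge transformation: \eqref{inter} gives $\dot L_t=\dot VL+V\dot L-\dot L\widetilde V$, that is, for $\lda\neq\pm i\sigma$,
\begin{equation}\label{gauge}
\dot V=A_t+[A,V]\,,\qquad A=\dot LL^{-1}\,.
\end{equation}
It is also Hamiltonian. Let $\delta$ be any variation, at fixed $\sigma$, which preserves the first condition in \eqref{defect}. Then $\delta\Pi=-\delta\tphi_t-\cB_{\phi\phi}\delta\phi-\cB_{\phi\tphi}\delta\tphi$, and \eqref{lin} gives
\begin{equation}\label{HJ}
\dot\phi\,\delta\Pi-\dot\Pi\,\delta\phi=\dot\sigma\,\delta\cB_\sigma-(\dot\phi\,\delta\tphi)_t\,.
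\end{equation}

Now fix a point $(\phi,\Pi)$ and $\lda\in D$. Take the auxiliary defect with small $\sigma<|\lda|$, and set $\dot\sigma=1$. The first equation in \eqref{lin} becomes
\begin{equation}\label{eqv}
(1-\sigma\partial_t)\dot\phi=\big[1-\cos w+\sigma^2\cos(2\phi+w)\big]\dot\phi+\sigma\sin(2\phi+w)-\sigma^{-1}\sin w\,.
\end{equation}
Like \eqref{eqw}, it has a solution in $X$ with an asymptotic expansion in $X$. Integrating \eqref{HJ} and using \eqref{spec}, we get
\begin{equation}\label{dh}
\delta h=-\frac\sigma2\int(\dot\phi\,\delta\Pi-\dot\Pi\,\delta\phi)\,dt\,.
\end{equation}
So $-\frac\sigma2(\dot\phi,\dot\Pi)$ is the Hamiltonian vector of $h$. By \eqref{var} and \eqref{gauge},
\[
\{\fa(\lda),h\}_T=-\frac\sigma2\int\psi^+\dot V\psi^-\,dt=-\frac\sigma2\Big[\psi^+A\,\psi^-\Big]_{-\infty}^{+\infty}\,.
\]
Here $A=\frac12\dot\phi\,L\qi L^{-1}+\tO^{-1}\qj(\lda+\sigma\qj)^{-1}\tO$. At both ends, $\dot\phi$ tends to $0$ and $\tO G$ tends to $N$ up to a sign. Hence $\psi^+A\psi^-$ has the same limit $-i\fa(\lda)/(\lda-i\sigma)$ at both ends, and
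\begin{equation}\label{inv}
\{\fa(\lda),h\}_T=0\,.
\end{equation}

It remains to expand in $\sigma$. Identity \eqref{HJ} is algebraic, so \eqref{dh} also holds for the formal series. The Hamiltonian vector of $h$ therefore expands, in the norm of $X$, into the Hamiltonian vectors of the coefficients of $h$. Since the variational derivatives of $\fa(\lda)$ are bounded, \eqref{inv} gives $\{\fa(\lda),J_{-n}\}_T=0$ for $n\ge1$ and all $\lda\in D$. By \eqref{refl} the same holds for $J_n$, and $J_0$ is a constant. Putting $\lda=-i\sigma$ gives $\{h,J_n\}_T=0$ for all $n\in\ZZ$. Expanding and reflecting once more gives $\{J_l,J_n\}_T=0$ for all $l,n$.

Finally, by \eqref{ham}, $\fa(\lda)$ and all the $J_n$ commute with $H_T$. They are therefore independent of $x$ on each side of the defect, and Proposition \ref{P1} matches the two sides. This is the second part of the theorem.

\begin{proposition}\label{P2}
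For all $l,n\in\ZZ$,
\[
\{J_l,J_n\}_T=0\,,\qquad\{\widetilde J_l,\widetilde J_n\}_T=0\,.
\]
On solutions of the model with defect, the quantity equal to $J_n$ for $x\ge0$ and to $\widetilde J_n+E_n$ for $x\le0$ is constant on the whole line. Thus the model is Liouville integrable in the sense of \cite{C}.
\end{proposition}

\subsection{The monodromy algebra as a by-product}\label{algebra}

The case $\dot\sigma=0$ of \eqref{lin} gives the brackets of all the entries of $\cT$. Since $\cT(-\lda)=\sigma_2\cT(\lda)\sigma_2$, we consider $\lda,\mu>0$, and at first $\lda\neq\mu$. Indices $1,2$ on matrices refer to the two tensor factors.

Put $\sigma=i\mu$ and let $\psi$ solve $\psi_t=V(\mu)\psi$. Near a time at which $\psi_1\psi_2\neq0$, write $\psi$ in the form \eqref{eig}, with complex $y$ and $\tphi$. By \eqref{eigeq}, this gives a solution of \eqref{defect}, and $\dot\phi=e^{2y}$ solves \eqref{lin} with $\dot\sigma=0$. Let
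\[
P=\psi\,(-\psi_2,\psi_1)=e^{2y}\,\tO^{-1}(\sigma_1-i\sigma_3)\,\tO\,.
\]
The $t$-derivative of $\det(\psi,\delta\psi)=-\dot\phi\,\delta\tphi$ is $\det(\psi,\delta V\psi)$, so \eqref{HJ} reads
\begin{equation}\label{XP}
\dot\phi\,\delta\Pi-\dot\Pi\,\delta\phi=\tr\big(P\,\delta V(\mu)\big)\,.
\end{equation}
The matrix in \eqref{gauge} is
\[
A=\tfrac12e^{2y}L\qi L^{-1}=e^{2y}\,\tO^{-1}\,\frac{(\lda^2+\mu^2)\,i\sigma_3-2\lda\mu\,\sigma_1}{2(\lda^2-\mu^2)}\,\tO=-\tr_2(rP_2)\,,
\]
where we recognise the classical $r$-matrix, with $\gamma=\beta^2/16=1/4$:
\begin{gather*}
r=f\,(\1-\sigma_3\otimes\sigma_3)+g\,(\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2)\,,\\
f=-\gamma\frac{\lda^2+\mu^2}{\lda^2-\mu^2}\,,\qquad g=\frac{2\gamma\lda\mu}{\lda^2-\mu^2}\,.
\end{gather*}
Thus the vector defined by \eqref{XP} satisfies $\dot V=A_t+[A,V]$ with $A=-\tr_2(rP_2)$. This statement is linear in $P$ and is trivial for $P=\1$. Near any time, $\1$ and the matrices $P$ above span the solutions of $P_t=[V(\mu),P]$, so it holds for every solution.

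Take $P=\Psi_-(\mu)M\Psi_+(\mu)^{-1}$ with $M$ constant. Then \eqref{XP} defines the Hamiltonian vector of $\tr M\cT(\mu)$. The integrand of $\{\cT(\lda),\tr M\cT(\mu)\}_T$ is therefore $\Psi_+^{-1}\dot V\Psi_-=(\Psi_+^{-1}A\Psi_-)_t$. Since $M$ is arbitrary, the integral defining $\{\cT_1(\lda),\cT_2(\mu)\}_T$, restricted to $[\tau,t]$, equals
\begin{equation}\label{finite}
-\Big[(\Psi_+\otimes\Psi_+)^{-1}\,r\,(\Psi_-\otimes\Psi_-)\Big]_\tau^t\,.
\end{equation}

As usual, the bracket is the limit of \eqref{finite} as a distribution in $(\lda,\mu)$. The restricted integral is smooth at $\lda=\mu$, so we may take the principal value in each boundary term. Because $W$ decays rapidly, $\Psi_\pm=Ge^{-ikt\sigma_3}(\1+o(1))$ as $t\to\pm\infty$, locally uniformly with all $\lda$-derivatives. Also, $r$ commutes with $\Omega\otimes\Omega$. With $\sigma_\pm=\frac12(\sigma_1\pm i\sigma_2)$, conjugating $r$ by $Ne^{-ikt\sigma_3}$ in each factor gives
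\begin{align*}
f\1+g\,\sigma_3\otimes\sigma_3&+\gamma\frac{\lda+\mu}{\lda-\mu}\sum_\pm e^{\pm2i(k(\lda)-k(\mu))t}\,\sigma_\pm\otimes\sigma_\mp\\
&-\gamma\frac{\lda-\mu}{\lda+\mu}\sum_\pm e^{\pm2i(k(\lda)+k(\mu))t}\,\sigma_\pm\otimes\sigma_\pm\,.
\end{align*}
The second line tends to $0$ by the Riemann--Lebesgue lemma, since its phase has only one critical point. In the first line, use the coordinates $\alpha=\lda-\mu$ and $\nu=1-(\lda\mu)^{-1}$. Then $2(k(\lda)-k(\mu))=\alpha\nu$, and Dirichlet's integral with dominated convergence in $\nu$ gives
\[
{\rm p.v.}\,\frac{e^{i\alpha\nu t}}{\alpha}\to\pm i\pi\sgn(\nu)\,\delta(\alpha)\qquad(t\to\pm\infty)\,.
\]
The limits of the conjugated matrix are thus
\[
r_\pm={\rm p.v.}(f\1+g\,\sigma_3\otimes\sigma_3)\pm i\pi\gamma\sgn(\lda-1)(\lda+\mu)\delta(\lda-\mu)\,(\sigma_+\otimes\sigma_--\sigma_-\otimes\sigma_+)\,.
\]
Since $\Psi_-=\Psi_+\cT$, the limit of \eqref{finite} is $-r_+\cT_1\cT_2+\cT_1\cT_2\,r_-$. Finally, $r_\pm$ commutes with $B(\lda)\otimes B(\mu)$ for every smooth diagonal $B$, in particular for $B_+$ and $B_-$. We arrive at the following result.

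\begin{proposition}\label{P3}
Let $\cM_T=\cT$ for $x\ge0$ and $\cM_T=B_+\widetilde\cT B_-^{-1}$ for $x\le0$. For every $x$ and for $\lda,\mu>0$,
\[
\{\cM_{T1}(\lda),\cM_{T2}(\mu)\}_T=-r_+\,\cM_{T1}(\lda)\cM_{T2}(\mu)+\cM_{T1}(\lda)\cM_{T2}(\mu)\,r_-\,.
\]
The $(1,1)$ entry gives $\{\fa(\lda),\fa(\mu)\}_T=\{\widetilde\fa(\lda),\widetilde\fa(\mu)\}_T=0$.
\end{proposition}

\noindent\underline{Remark:} The matrices $r_\pm(x,\lda,\mu)$ of \cite{C} are conjugates of $r_\pm$ by a diagonal $B(\lda)\otimes B(\mu)$, so they do not depend on $x$. Our formulas also correct a few slips in the arXiv text of \cite{C}, none of which affects integrability.
\begin{itemize}
\item The minus sign in \eqref{gen} appears in the derivation there, but is missing from the statement.
\item The ratio $\fa/\widetilde\fa$ is the one in \eqref{jump}, which gives $H_T-\widetilde H_T=(\sigma^{-1}-\sigma)(\epsilon_+-\epsilon_-)$.
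\item The overall factor in $r_\pm$ is $\gamma$ rather than $\gamma/2$. The delta term carries $\sgn(\lda-1)$, because $k$ decreases on $(0,1)$.
\end{itemize}

\section{Conclusions}\label{conclusions}

The theorem of \cite{C} follows from the defect conditions and the two short identities \eqref{inter} and \eqref{eigeq}. Three parts of the original proof are no longer required.
\begin{itemize}
\item Involution is obtained by differentiating the defect conditions in $\sigma$. This replaces the Poisson algebra of $V$, its integration to the transition matrix and the infinite volume limit.
\item Conservation is a special case of involution. The space Lax matrix, the zero curvature condition and the boundary conditions at $x=\pm\infty$ play no role.
\item The integrals of motion come from the scalar formula \eqref{spec}, in place of matrix Riccati recursions.
\end{itemize}
If the full monodromy algebra is wanted, the $r$-matrix is read off from $L\sigma_3L^{-1}$ and need not be known in advance. The argument relies on a generating functional and on a defect matrix that degenerates at a point fixed by the defect parameter. It would be natural to try it on the nonlinear Schr\"odinger defect of \cite{CK}.

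\appendix
\section*{Appendix}

\section{Solution of Eqs.\ \eqref{eqw} and \eqref{eqv}}

The space $X$ is a Banach algebra, and the operators
\[
\big((1\pm\sigma\partial_t)^{-1}q\big)(t)=\int_0^\infty e^{-s}q(t\mp\sigma s)\,ds
\]
have norm at most $1$ on it. Let $F(w)$ be the right-hand side of \eqref{eqw}. On the ball $\|w\|\le\frac12$, its Lipschitz constant is at most $1-\cos\frac12+\sigma^2$, and $\|F(0)\|=O(\sigma)$. So for small $\sigma$, the map $(1+\sigma\partial_t)^{-1}F$ is a contraction of this ball, with constant at most $\frac12$. Its fixed point $w$ solves \eqref{eqw}. It depends differentiably on the fields, because $F$ is smooth in $w$ and in the fields.

Since $w-\sin w$ starts at third order, \eqref{eqw} determines a formal solution $\sum_{n\ge1}w_n\sigma^n$ recursively. Each $w_n$ is a Schwartz function, polynomial in $\sin2\phi$, $\cos2\phi$, $\phi_t$, $\Pi$ and their $t$-derivatives. The truncation $w^{(n)}$ at order $n$ satisfies \eqref{eqw} with an error $O(\sigma^{n+1})$ in $X$. Hence
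\[
\|w-w^{(n)}\|\le\tfrac12\|w-w^{(n)}\|+O(\sigma^{n+1})\,,
\]
which proves the asymptotic expansion.

The right-hand side of \eqref{eqv} is affine in $\dot\phi$, with Lipschitz constant $O(\sigma^2)$. The same argument, with $(1-\sigma\partial_t)^{-1}$ acting on all of $X$, gives $\dot\phi$ and its expansion. The expansion of $\dot\Pi$ then follows from \eqref{lin}.

\end{document}
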